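# The sharp Picard number bound for toric Fano manifolds that are not products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a toric Fano manifold of dimension $d\ge3$ that is not a product has Picard number at most $4d/3+1$, and we determine the case of equality. This was conjectured by Assarf and Nill. It implies the conjecture of Assarf, Joswig and Paffenholz that a smooth Fano $d$-polytope with $3d-k$ vertices splits off a hexagon whenever $d>3k$.

## 1. Introduction

A *smooth Fano polytope* is a lattice polytope $P\subset\mathbb R^d$ with $0$ in its interior, such that the vertices of each facet form a lattice basis. These polytopes correspond to toric Fano $d$-folds. If $V$ is the vertex set, the Picard number is $\rho=|V|-d$. Direct sums of polytopes correspond to products of manifolds. We call $P$ *irreducible* if it is not a direct sum; equivalently, the matroid of $V$ is connected.

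A *pentagon* is a set $\{\pm e_1,\pm e_2,p\}$ with $e_1,e_2$ independent and $p=e_1+e_2$. Adding $-p$ gives a *hexagon*, which corresponds to the del Pezzo surface of degree six. Let $B_r$ be the $3r$-dimensional polytope whose vertices are $r$ hexagons $H_j$ in independent planes and vectors $a_0,\dots,a_r$ with
$$a_0+\dots+a_r=\lambda_1+\dots+\lambda_r,\qquad \lambda_j\in H_j .$$
It is an irreducible smooth Fano polytope with $\rho=4r+1$ [AN, §3].

**Previous results.** Casagrande [C2] proved that $\rho\le2d$, with equality only for sums of hexagons. He and Nill [HN] recently extended this bound to Gorenstein toric Fano varieties. The cases $\rho=2d-1$ and $\rho=2d-2$ were classified by Øbro [Ø] and by Assarf, Joswig and Paffenholz [AJP]. The latter authors conjectured that a hexagon splits off if $\rho=2d-k$ and $d>3k$.

Assarf and Nill [AN] proved this splitting for $d\ge15k^2+37k+2$. For irreducible polytopes their result gives $\rho\le 2d-\Omega(\sqrt d)$, which to my knowledge is the best bound known. They conjectured that the truth is $\rho\le4d/3+1$ for $d\ge3$, with equality only for $B_r$, and checked this for $d\le9$.

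**New results.** For a finite set of vectors put $\Phi(S)=3|S|-7\operatorname{rk}S$. Thus $\Phi(P):=\Phi(V)=3\rho-4d$. The hexagon has $\Phi=4$, and $\Phi(B_r)=3$.

**Theorem 1.** *An irreducible smooth Fano polytope with $\Phi(P)\ge3$ is the hexagon or some $B_r$.*

**Corollary 2.**

1. *For $d\ge3$, the largest Picard number of a toric Fano $d$-fold that is not a product is $\lfloor4d/3\rfloor+1$. Only $B_{d/3}$ has $\rho=4d/3+1$.*
2. *If $P$ has no hexagon summand, then $\rho\le5d/3$, with equality only for sums of copies of $B_1$. Hence a smooth Fano polytope with $3d-k$ vertices is a sum of hexagons and a polytope of dimension at most $3k$.*
3. *If $\rho\ge2d-5$, then $P$ is a sum of polytopes of dimension at most $9$, all of which have been classified (see [AN]).*

*Proof.* The upper bound in (1) is Theorem 1. For sharpness, start from $B_r$ and take up to two skew bipyramids: add $e$ and $v-e$, where $e$ is a new basis vector and $v$ is a vertex. This preserves irreducibility and raises both $d$ and $\rho$ by one. For (2) and (3), apply (1) to each irreducible summand of dimension at least three. In smaller dimensions, only the hexagon has $\rho>3d/2$. ∎

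This proves all three conjectures stated in [AN].

Earlier proofs work at one special facet. We instead average over all facets. Sections 3 and 4 exclude seven configurations from a minimal counterexample. Section 5 projects away its pentagons and hexagons. Section 6 then obtains a contradiction by discharging. No computer calculation is used. Beyond standard facts, we need only the following result.

**Casagrande's lemma** [C1, Lemma 3.3]. *If $x\ne x'$ and $x,x',z,x+z,x'+z$ are vertices of a smooth Fano polytope, then $x'+z=-x$.*

## 2. Pivots and averaging

We identify faces with their vertex sets. Put $h_v(u)=1-u(v)$. The dual polytope $\Delta=\{u:h_v(u)\ge0\text{ for all }v\in V\}$ is a simple lattice polytope. Its vertices correspond to the facets of $P$.

Fix a facet $F$. The vertices outside $F$ are its *rows*. A row $x=\sum_{i\in F}x_i\,i$ has *height* $h_x=1-\sum x_i\ge1$, so it has a negative coordinate. Write $[x]\in\mathbb Z^V$ for the relation $x-\sum x_i\,i=0$. The *degree* of a relation is the sum of its coefficients, so $\deg[x]=h_x$. For $x\in F$ put $[x]=0$ and $h_x=0$.

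For each $i\in F$ there is a unique row $y$ such that $F-i+y$ is a facet, and it has $y_i=-1$. We say that $y$ *owns* $i$, and write $I_y$ for the set of indices that $y$ owns. Passing to $F-i+y$ is the *pivot at $i$*. It changes the relations by
$$[x]'=[x]+x_i[y],\qquad [i]'=[y].\tag{1}$$
So if $x\ne y$ and $x_i<0$, then $h_x>|x_i|h_y$. In particular, **a row of height one owns every index at which it is negative** (cf. [N, Lemma 5.5]). Also, a row of height two has no coordinate below $-1$.

**Lemma 3.** *For each vertex $v$,*
$$\sum_F(h_v-1)=0,\qquad \sum_{F\not\ni v}(h_v-1)=\#\{F\ni v\}=\sum_{F\not\ni v}|I_v|.$$

*Proof.* We have $1-h_v=\sum_{i\in F}v_i$. The coordinate $v_i$ at $F$ cancels the coordinate $v_y$ at $F-i+y$. This gives the first two equalities. For the last, count the pivots that bring $v$ into the facet. ∎

The first identity says that the vertices of $\Delta$ sum to zero; compare [GHS, Proposition 2.10].

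The *positions* of a hexagon are its six edges. The positions of a pentagon are the four edges
$$\{e_1,-e_2\},\quad\{e_1,p\},\quad\{p,e_2\},\quad\{e_2,-e_1\}.$$
We identify a position with the linear form $q$ that equals $1$ on it. For a pentagon these forms are $(1,-1),(1,0),(0,1),(-1,1)$. The first position is called *standard*. The remaining edge $\{-e_1,-e_2\}$ is the *far edge*.

Consider a pentagon or hexagon in $V$. Every facet containing $p$ contains a position, since $h_{e_1}+h_{e_2}=1+h_p$. Consecutive positions differ by a pivot whose owner has height one. Hence:

> **(P)** A position contained in a facet can be replaced by any other position, and the result is again a facet.

## 3. Slices

From now on, $P$ is a counterexample to Theorem 1 of minimal dimension $d$.

Let $S\subset V$ have span $U$, and suppose that $S$ contains a face $Z$ which is a basis of $U$. Put
$$\Delta_S=\{t\in U^*:t(s)\le1\text{ for }s\in S\}.$$
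A *component* is a connected component $K$ of the matroid of $V\setminus S$ in $\mathbb R^d/U$. A vertex in $U\setminus S$ forms a component by itself, called a *loop*. We compute ranks of components modulo $U$, so
$$\Phi(P)=\Phi(S)+\sum_K\Phi(K).\tag{2}$$

The sets $F\setminus Z$, for facets $F\supset Z$, define a complete fan in $\mathbb R^d/U$. Its rays lie in the independent spans of the components, so the fan is a product. Thus the parts $F\cap K$ can be chosen independently.

Let $u_F(t)$ be the linear form that extends $t$ and equals $1$ on $F\setminus Z$. The *wall functions* of $K$ are the affine functions
$$t\mapsto h_x(u_F(t)),\qquad F\supset Z,\quad x\in K\setminus F.$$
Each depends on $F$ only through $F\cap K$. We use the following terms.

- A point is *good for $K$* if all wall functions of $K$ are positive there, and *bad for $K$* otherwise. It is *good* if it is good for all components.
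- $K$ *sees* $f\in U^*$ if some wall function of $K$ is nonconstant in direction $f$. Since $P$ is irreducible, every component sees some direction.
- $K$ is *cheap* if it sees a lattice point $f$ such that $f$ and $-f$ are both good for $K$.
- A *base point* is a good vertex of $\Delta_S$. The vertex defined by $Z$ is one.
- A *step point* is the first lattice point after a base point on a bounded or unbounded edge of $\Delta_S$.
- A *test for $K$* is a step point $f$ such that $-f$ is good for $K$.

**Lemma 4.** *(a) All wall functions are nonnegative at a step point, and the step point is bad for at most one component. If it is a vertex of $\Delta_S$, it is a base point.*

*(b) If $0$ is good, each non-loop component $K$ projects bijectively onto the vertex set of an irreducible smooth Fano polytope $P_K$. Its facets are the sets $F\cap K$.*

*Proof.* (a) If $t$ is a base point, $u_F(t)$ is a vertex of $\Delta$. A step point lifts to the first lattice point on an edge of $\Delta$. At that point at most one new inequality becomes an equality. Now use the independence of the parts $F\cap K$.

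(b) The forms $u_F(0)$ support the claimed facets. If $x\notin S$ lies in none of these facets, then $u_F(0)(x)\le0$ for all $F$, so $x\in U$. ∎

**Lemma 5.** *Suppose that $0$ is good.*

*(a) Let $f$ be a test for $K$, and let $v_1,\dots,v_6$ be a hexagon in $P_K$, in cyclic order. Then $f(v_{i-1}+v_{i+1}-v_i)=0$ for all $i$.*

*(b) If $K$ sees a test, then $\Phi(K)\le3$. Equality holds only if $K$ is a loop or $P_K$ is some $B_r$.*

*(c) If $K$ is cheap and $\operatorname{rk}K+2<d$, then $\Phi(K)\le-1$.*

The rank condition in (c) is automatic when $\dim U\ge3$.

*Proof.* (a) The function
$$\ell_i(t)=1-t(v_{i-1}+v_{i+1}-v_i)=h_{v_{i-1}}+h_{v_{i+1}}-h_{v_i}$$
is a wall function. Since $\ell_i(-f)\ge1$, we have $\ell_i(f)\in\{0,1\}$.

Suppose that $\ell_i(f)=0$. For suitable $F$, the point $u_F(f)$ is a vertex of $\Delta$ whose facet contains $v_{i-1},v_i,v_{i+1}$. The rows $v_{i\pm2}$ there have heights $\ell_{i\pm1}(f)$, which must equal $1$.

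Follow the edge on which $h_{v_i}$ increases. Along it $\ell_i$ decreases, so $t$ continues along its edge of $\Delta_S$, away from the base point. The functions $\ell_{i\pm1}$ were at least $1$ at the base point, so they do not increase. Hence both $h_{v_{i\pm2}}=\ell_{i\pm1}-h_{v_i}$ decrease. Both rows therefore own $v_i$, a contradiction.

(b) By (a), $P_K$ is not a hexagon. Apply the minimality of $d$.

(c) Extend $f$ to an integral form $\tilde f$. Take a hexagon in a new plane $\langle e_1,e_2\rangle$, together with the vectors $(x\bmod U,\ \tilde f(x)e_1)$ for $x\in K$. Consider the bases formed by a set $F\cap K$ and a position $q$. The heights of the lifted vectors are the values of wall functions at $q(e_1)f\in\{0,\pm f\}$, so they are positive. We obtain a smooth Fano polytope with $\Phi=\Phi(K)+4$. It is irreducible because $K$ sees $f$. Its dimension lies between $3$ and $d-1$, so $\Phi(K)+4\le3$. ∎

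## 4. Excluded configurations

**Proposition 6.** *None of the following occurs in $V$. In (R2) and (R3), $H$ is a hexagon, $\lambda\in H$, and $W$ is a linear complement of its plane.*

- **(R1)** *A hexagon $H$ and vertices $e,e'$ outside its plane with $e+e'\in H$.*
- **(R2)** *A vertex $z\notin H$ such that $W$ contains $z-\lambda$ and all vertices outside $H\cup\{z\}$.*
- **(R3)** *Vertices $x+x'=z$, with $x,x'$ independent modulo the plane of $H$, such that $W$ contains $x-\lambda$ and all vertices outside $H\cup\{x,z\}$.*
- **(R4)** *Vertices $\pm e_1,\pm e_2,\pm e_3,b,c$ with $c=b+e_1+e_2+e_3$, such that $\{b,c,e_2,-e_3\}$ is a four-element face.*
- **(R5)** *Vertices $\pm e_1,b,c$ with $c=b+e_1$, whose plane contains no pentagon of vertices.*
- **(R6)** *$2n$ distinct vertices with $x_i+y_i=x_{i+1}$ for $i\in\mathbb Z/n$, where $n\ge3$.*
- **(R7)** *A pentagon and vertices $a,a',b$ with $p+a+a'=b$, such that $\{p,e_1,a,b\}$ is a four-element face.*

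*Proof.* In each case let $S$ consist of the named vertices, and apply (2). By Lemma 4(a), a vertex of $\Delta_S$ joined to a base point by edges of lattice length one is a base point.

**(R1)** Here $\Phi(S)=3$. A facet containing $e+e'$ supplies $Z$. The polytope $\Delta_S$ is a hexagonal prism whose vertices are connected by unit edges, so all its points are good. The lattice points of $\Delta_S\cap-\Delta_S$ span $U^*$: take $t(e)=0$ with $t|_H$ a position, and $t(e)=1$ with $t|_H=0$. So every component is cheap. Hence $P=B_1$ or $\Phi(P)\le2$.

**(R2)** Here $\Phi(S)=0$. Lemma 4(b), applied to $H$, shows that $z$ and a position of $H$ form a face $Z$. The wall functions depend only on $\tau=t(z-\lambda)$. Base points have $\tau=0,1,2$, and some step point has $\tau=-1$. That step point is a test seen by every component. So all but at most one component are cheap.

As $\Phi(P)\ge3$, there is exactly one component, and it is a loop or some $B_r$. Treat a loop as the case $r=0$. By Lemma 5(a), the hexagons of $B_r$ are hexagons in $V$. Its remaining relation lifts to
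$$a_0+\dots+a_r=\lambda_1+\dots+\lambda_r-c(z-\lambda)$$
with an integer $c\ne0$. The wall function $1+c\tau$ is positive at $\tau=1$ and nonnegative at $\tau=-1$. Thus $c=1$ and $P=B_{r+1}$.

**(R3)** Here $\Phi(S)=-1$. A facet containing $z$ and a position of $H$ also contains $x$ or $x'$, and supplies $Z$. The wall functions depend only on $(t(x-\lambda),t(x'))$. In these coordinates, $(j,0)$ and $(j-1,1)$ are base points and $(j,-1)$ is a step point, for $j=0,1,2$.

So $(0,-1)$ and $(1,-1)$ are tests, and every component sees one of them. A wall function vanishing at $(1,-1)$ also vanishes at $(0,-1)$, since it is nonnegative at $(0,-1)$ and $(2,-1)$. Hence every non-cheap component is bad at $(0,-1)$. There is at most one, and $\Phi(P)\le2$.

**(R4), (R5)** Let $k=3$ or $k=1$, respectively. Use coordinates $(q;\beta)$ with $q_i=t(e_i)$ and $\beta=t(b)$. Then
$$\Delta_S=\Big\{q\in[-1,1]^k,\ \beta\le\min\big(1,1-\textstyle\sum q_i\big)\Big\}.$$
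For $k=1$ take $Z=\{b,c\}$. For each cube vertex $q$ with $\sum q_i=1$, put $g_q=(q;0)$ and $g'_q=(-q;1)$. These vertices are connected to the vertex defined by $Z$ by unit edges, passing through vertices with $\sum q_i=0$. So they are base points.

The unbounded edges have direction $w=(0;-1)$. Thus $-g_q=g'_q+w$ and $-g'_q=g_q+w$ are tests. They span $U^*$, and $0$ is good. A component that does not see $w$ is cheap. Fix one $q$. Since $g_q+g'_q=-w$, every non-cheap component is bad at $-g_q$ or at $-g'_q$. So there are at most two non-cheap components.

For $k=3$ this gives $\Phi(P)\le-4+3+3=2$.

For $k=1$, suppose that $x=-ib-jc$ is a loop. Evaluating its wall function at $\pm g_q$ and $\pm g'_q$ gives $i,j\in\{0,1\}$. The case $i=j=1$ is impossible, because $x=e_1-2c$ would be a row of height two. The cases $x=-b$ and $x=-c$ give a pentagon. So there are no loops.

No component is a $B_r$, because its hexagons would lift by Lemma 5(a) and give (R2) with $z=a_0$. Thus every component has $\Phi\le2$. If there are several components, the rank condition of Lemma 5(c) holds. Therefore $\Phi(P)\le-2+2+2=2$.

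**(R6)** Start with a facet containing $x_n$, and bring in $x_{n-1},\dots,x_1$ in turn, exchanging $y_i$ for $x_i$ where necessary. This shows that $Z=\{x_1,\dots,x_n\}$ is a face. In the coordinates $s_i=1-t(x_i)$,
$$\Delta_S=\{0\le s_i\le1+s_{i+1}\}.$$
A nonzero vertex has an index with $s_{i+1}=0$ and $s_i=1$. Lowering $s_i$ to zero follows a unit edge and reduces the number of nonzero coordinates. Thus all vertices are base points.

The unbounded edges have direction $\mathbf 1$ and start at the cyclic shifts of $(n-1,\dots,1,0)$. So every point of $\Delta_S$ with $\sum s_i<\binom n2+n$ is good. This includes $\mathbf 1$, which is $t=0$, and its $2n$ nearest lattice neighbours. All components are therefore cheap, and $\Phi(P)\le\Phi(S)=-n$.

**(R7)** Here $\Phi(S)=-4$. Put $q=(t(e_1),t(e_2))$. We have $h_p+h_a+h_{a'}=2+h_b$. The eight vertices with $q$ a position, $h_b=0$ and $h_ah_{a'}=0$ are connected by unit edges. Two further unit edges, through $q=(0,-1)$, lead to the vertex
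$$t^*:\quad q=(-1,-1),\quad h_a=h_{a'}=0,\quad h_b=1.$$
So all these vertices are base points.

The vertices of the section $h_b=1$ are $t^*$ and eight step points. Hence the relative interior of each face of this section containing $t^*$ is good. In particular, the points of this section with $q=0$, $(-1,0)$ or $(0,-1)$ are good.

Thus $0$ is good, and a component that sees the direction $q=0$, $t(b)=0$, $t(a)=1$ is cheap. The wall functions of a non-cheap component $K$ therefore depend only on $(q,t(b))$. The step points $f_1,f_2$ with $q=(1,0),(0,1)$, $h_a=0$ and $h_b=1$ are tests for $K$.

If $K$ sees $f_i$, it is bad there. So, for a suitable choice of $F\cap K$, it contains the owner of $b$ in the facet $\{p,e_i,a,b\}\cup(F\setminus Z)$. By (P), this owner is the same for $i=1,2$. Hence there is at most one such $K$.

If $K$ sees neither $f_i$, its wall functions depend only on $t(b)$. A step point from $t^*$ with $t(b)=-1$ is then a test seen by $K$. Again there is at most one such $K$. Therefore $\Phi(P)\le-4+3+3=2$. ∎

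## 5. Removing the polygons

### 5.1. The quotient

Take $S$ to be a pentagon in $V$. Its four positions are base points, so a loop must be $-p$. Thus the vertices in its plane form a pentagon or a hexagon. We call this full set of vertices a *polygon*. From now on, "pentagon" refers to a polygon with five vertices.

**Lemma 7.** *Let a facet $G$ contain the standard position of a pentagon, and suppose that $e_1$ is owned by $x\ne-e_1$.*

*(a) We have $h_x=1$. Moreover, $x$ has zero coordinates on any position of another polygon contained in $G$.*

*(b) After the pivot at $e_1$, the row $-e_1$ owns every $i$ with $x_i>0$.*

*Proof.* The row $-e_1$ has height two, so $h_x=1$. After the pivot, $-e_1$ has height one and coordinate $-x_i$ at each $i\in G-e_1$. This proves (b). By (P), $x$ still owns $e_1$ after any change of position of another polygon. So its height is $1$ for all these positions. The positions affinely span the dual plane, which proves (a). ∎

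Choose a maximal family of polygons $S_j$ with independent planes $U_j$. The family may be empty. We apply Section 3 to $S=\bigcup S_j$.

A union of positions, one from each $S_j$, is a face. This follows by induction on the number of polygons. At each stage, (P) makes all tuples of positions base points, so $0$ is good. The next polygon then projects into some $P_K$, where its positions are faces.

There are no loops. Indeed, a loop is nonpositive on all tuples of positions, so it equals $-\sum c_jp_j$, summed over pentagons, with $c_j\ge0$. In the standard positions it has height one. Lemma 7(a) then puts it in a single plane $U_j$, which is impossible.

So $V\setminus S$ projects onto the vertex set of a smooth Fano polytope $Q$, of positive dimension, and
$$\Phi(P)=\Phi(Q)+4\,\#\{\text{hexagons }S_j\}+\#\{\text{pentagons }S_j\}.\tag{3}$$
**Facets, rows and heights now refer to $Q$, unless $P$ is mentioned.**

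A relation $C$ of $Q$, evaluated on the corresponding vertices of $P$, gives a vector $\sum_j\lambda_j(C)$ with $\lambda_j(C)\in U_j$. We say that $C$ *lifts* if all $\lambda_j(C)$ vanish. Put
$$\mu_j(C)=\max_{q\text{ a position of }S_j}q(\lambda_j(C))\ge0,\qquad \eta(C)=\deg C-\sum_j\mu_j(C).$$
For a hexagon, $\mu_j=0$ means $\lambda_j=0$, and $\mu_j=1$ means $\lambda_j\in S_j$. For a pentagon, $\mu_j=0$ means $\lambda_j=-cp_j$ with $c\ge0$.

We write $\lambda_j(x),\mu_j(x),\eta_x$ for the values on $[x]$. The number $\eta_x$ is the least height of $x$ in $P$ over all choices of positions, so $\eta_x\ge1$ for every row. The function $\eta$ is superadditive. By (1), if $x_i<0$ and $i$ is owned by $y\ne x$, then
$$\eta_x\ge\eta'_x+|x_i|\eta_y.\tag{4}$$

An *atom* is a row with $\eta=1$. By (4), an atom $x$ owns all its negative indices. Its negative coordinates therefore equal $-1$, and its positive coordinates sum to at most $|I_x|$.

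A *blocker* of a pentagon $S_j$ is an atom with $\lambda_j=-cp_j$ for some $c>0$.

**Lemma 8.** *A blocker $x$ of $S_j$ has $h_x=1$, $\lambda_j(x)=-p_j$, and $\lambda_l(x)=0$ for $l\ne j$. No row of height one is negative at an index where $x$ is positive.*

*Proof.* Choose positions minimizing the height of $x$ in $P$, with $S_j$ standard. Then $x$ owns $e_1$, and Lemma 7(a) gives the first assertion.

Now put all pentagons in standard position. Any other row $w$ of height one also has height one in $P$. It does not own $e_1$, so $\lambda_j(w)=0$. Thus it is unchanged by the pivot at $e_1$, and Lemma 7(b) applies. ∎

### 5.2. Pairs and antipodal vertices

A vertex $e$ of $Q$ is *antipodal* if $-e$ is also a vertex. A *pair* is a set of vertices $\{x,x'\}$ whose sum $z$ is a vertex. We call $x,x'$ its *members*, each the *partner* of the other, and $z$ their *parent*. Note that $h_x+h_{x'}=1+h_z$.

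**Lemma 9.**

*(a) If an antipodal row $e$ has height one, so does $-e$. Both relations lift, and $e=\sum_{i\in I_{-e}}i-\sum_{i\in I_e}i$.*

*(b) Pair relations lift.*

*(c) Members are not antipodal, distinct pairs are disjoint, and the parent map has no cycles.*

*(d) In (a), $|I_e|=|I_{-e}|\ge2$. If this number is $2$, at least one of the two sets contains no antipodal vertex.*

*(e) An atom $x$ with $|I_x|=1$ has either a pair relation or the relation $x+(-x)=0$. In the second case $\mu_j(x)=1$ for some pentagon $S_j$.*

*Proof.* A row of height one whose relation does not lift is a blocker. Thus (a) follows from Lemma 8. A pair relation is the relation of such a height-one row at any facet containing the parent, so (b) follows from (R7).

If $x+x'=z$ and $x$ is antipodal, then $z+(-x)=x'$ is also a pair relation. Both relations lift. By (R5) their plane contains a polygon, contradicting the maximality of our family. Casagrande's lemma now shows that pairs are disjoint. A parent cycle of length two would give antipodal members. Longer cycles are excluded by (R6). This proves (c).

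In (d), $|I_e|=1$ would make $e$ a member. If $e+a+a'=b+b'$ with $a'$ and $b'$ antipodal, then each of $e,a',b'$ is a row of height one at some facet. By (a), all their antipodal relations lift, and we obtain (R4).

In (e), the positive coordinates sum to at most one, which gives the two cases. In the second case $\sum_j\mu_j(x)=1$, and (R1) excludes a hexagon. ∎

A *root* is a parent that is not a member. Its *tree* consists of itself and all its descendants. At a given facet, a pair is *split* if both its members are rows. A row is

- *free* if it is not a member,
- *single* if its partner lies in the facet,
- *split* if it belongs to a split pair.

By Lemma 9(b), with $z$ the parent,
$$\eta_x=1+\eta_z\quad\text{for single }x,\qquad \eta_z\ge\eta_x+\eta_{x'}-1\quad\text{for a split pair}.\tag{5}$$

### 5.3. Far edges

Fix a facet $F$. Let $\mathcal I$ index the pentagons that have no blocker at $F$ and satisfy $\mu_j(x)=0$ for all rows $x$. For $j\in\mathcal I$ write $\lambda_j(x)=-c_j(x)p_j$, with $c_j(x)\ge0$.

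Since $P$ is irreducible, some row has $c_j>0$. Also $c_j(z)=c_j(x)+c_j(x')$ for each pair. So some free row has $c_j>0$.

Call $\mathcal A\subset\mathcal I$ *admissible* if $F$, the far edges of the pentagons in $\mathcal A$, and positions of all other polygons together form a facet of $P$. Fix a maximal admissible set $\mathcal A$, and put $c(x)=\sum_{j\in\mathcal A}c_j(x)$. Positivity of heights in $P$ gives
$$\eta_x\ge1+2c(x).\tag{6}$$

Let $j\in\mathcal I\setminus\mathcal A$, and put $S_j$ in standard position in this facet. By maximality, its vertex $e_1$ is owned by a row $x$ of $Q$. We call $x$ the *late blocker* of $S_j$. By Lemma 7(a), it has $c_j(x)=1$ and gives equality in (6), and different pentagons have different late blockers. Moreover $c(x)\ge1$, because $x$ is not a blocker.

The same argument, applied to the empty set, shows that every singleton in $\mathcal I$ is admissible. So a row with $\eta\le2$ has $c_j=0$ for all $j\in\mathcal I$.

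**Lemma 10.** *A late blocker $x$ is not single. If $\eta_x=3$, then $I_x\ne\emptyset$.*

*Proof.* If $x$ were single, its parent would be a row violating (6), by (5).

Suppose that $\eta_x=3$, and that a negative index $i$ of $x$ is owned by $w\ne x$. Then $\eta_w\le2$, so all $c_j(w)$ vanish. If $\eta_w=2$, the pivot at $i$ makes $x$ a blocker of two pentagons, contrary to Lemma 8. If $\eta_w=1$, take the facet of $P$ defining $x$, and choose the remaining positions to minimize the height of $w$. Both $x$ and $w$ then have height one and own $i$, a contradiction. ∎

### 5.4. Split pairs

A hexagon $S_j$ is *hidden* under a root $u$ at $F$ if $\lambda_j(u)=0$ but $\lambda_j(x)\ne0$ for some $x$ in the tree of $u$. Let $m_u$ be $c(u)$ plus the number of hexagons hidden under $u$. Let $\nu$ be the number of split pairs in the tree.

**Lemma 11.** *(a) No ancestor of a split pair lies in the facet. Consequently $\nu=0$ if $u\in F$ or $I_u\ne\emptyset$. If $u\in F$, the relations of all rows in the tree lift.*

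*(b) If $u\notin F$, then $\eta_u\ge\nu+1+2m_u$.*

*(c) If $\nu=\eta_u-1\ge1$, every negative index of $u$ is owned by a split atom of the tree.*

*Proof.* (a) The parent of a split pair is not in the facet, since $h_x+h_{x'}=1+h_z$. Suppose that another ancestor is, and take the nearest one. Its child on the path to the pair has height one and owns its partner. That pivot brings a nearer ancestor into the facet and leaves the pair split. Induction gives a contradiction. The other assertions follow. This argument also works in $P$, because pair relations lift.

(b) Work in $P$. Start from the facet given by $\mathcal A$, with positions minimizing the height of $u$. That height is $\eta_u-2c(u)$. Repeatedly pivot at a negative index of $u$, until $u$ enters the facet. Each pivot lowers the height of $u$ by at least the height of the owner. Each pivot destroys at most one split pair, and the last destroys none. So there are at least $\nu+1$ pivots.

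Call an initially hidden hexagon *fresh* as long as all owners used so far have had zero component in its plane. While it is fresh, the span of the part of the facet outside that hexagon stays fixed and contains $u$.

Before each pivot, move the fresh hexagons to positions maximizing the height of the owner. By (P), this changes neither the owner nor the height of $u$. If the owner has a nonzero component in $f$ fresh hexagons, its height is now at least $1+2f$, because it is at least $1$ in the opposite positions.

At the end, the tree is spanned by its vertices in the facet, so no hexagon remains fresh. Summing the decreases proves (b).

(c) Pivot at the given index in $Q$, and apply (4) and (b). ∎

## 6. Discharging

A *state* is a pair $(F,x)$, where $F$ is a facet of $Q$ and $x$ is a row. Give it the charge $2|I_x|+2h_x-5$. If $Q$ has $\chi$ facets, Lemma 3 shows that the total charge is $-\chi\Phi(Q)$.

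We will redistribute charge so that, at every facet, each hexagon $S_j$ receives at least $4$ and each pentagon $S_j$ at least $1$. The total left on the states will be nonnegative. By (3) this gives $\Phi(P)\le0$, a contradiction.

### 6.1. Initial adjustment

For each pair with parent $z$, add $1-h_z$ at each facet. By Lemma 3 this does not change the total. Assign the added amount as $2-h_x$ to a single row, or as $1-h_x$ to each of the two split rows.

Next, each free row gives $2\mu_j(x)$ to $S_j$, and each other row gives $\mu_j(x)$. The remaining charge is $\kappa-\sigma$, where
$$\kappa=2|I_x|+2\eta_x-5,\qquad
\sigma=\begin{cases}0&\text{if $x$ is free},\\ \eta_x-2&\text{if $x$ is single},\\ \eta_x-1&\text{if $x$ is split}.\end{cases}$$
The transfers below act on $\kappa$.

### 6.2. Orphans

An *orphan* is a state with $\eta_x=2$ and $I_x=\emptyset$. It has $\kappa=-1$. The next lemma is a variant of [Ø, Lemma 5].

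**Lemma 12.** *Suppose that $x_i,x_j<0$, that $i,j$ are owned by atoms $y,y'$ other than $x$, and that either pivot makes $x$ an atom. Then $y=y'$.*

*Proof.* Otherwise $y_j\ge0$. After the pivot at $i$, the coordinate $x_j+x_iy_j$ must equal $-1$, so $y_j=0$. Symmetrically, $y'_i=0$. After the pivot at $i$, both $x$ and $y'$ are then atoms owning $j$. ∎

Let $(F,x)$ be a non-antipodal orphan, and let $J$ be its set of negative indices. By (4) and Lemma 12, these coordinates equal $-1$, and $J\subset I_y$ for a single atom $y$. We have $|J|\ge2$, since otherwise $h_x\ge2$ would force $x=-i$ for some $i\in F$.

Put $C=[y]$ and $R=[x]-[y]$. For every $o\in J$, the row $x$ is an atom at $F_o=F-o+y$, with relation $R$. Let $L$ be the set it owns there. Then $y_l>0$ for all $l\in L$.

Put $s=|I_y|+1-|J|$. This is the number of vertices with positive coefficient in $C$ and negative coefficient in $R$. They are $y$ and the elements of $I_y\setminus J$. Since $R$ is the relation of an atom,
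$$s\le|L|.$$

For $o\in J$ and $l\in L$, call $(F_o-l+x,\ o)$ a *helper* of the orphan. Its relation is $C+y_lR$, so it has $\eta\ge2$. Varying $o$ shows that it owns $J\setminus\{o\}$. It is also negative at $x$. An antipodal row of height two has only one negative coordinate, so
$$\text{no element of $J$ is antipodal.}\tag{7}$$

**Rule 1.** A non-antipodal orphan receives $1/(2s)$ from each of its helpers. If $|I_y|\ge3$, it also receives $1/2$ from each atom state $(F_o,o)$ with $o\in J$.

We record the effects of this rule.

*Orphans.* If $|I_y|\ge3$, the orphan receives at least $2$. If $|I_y|=2$, then $s=1$ and it receives $|L|$. When $|L|=1$, the relation $R$ is $x+l=y$, so $x$ is single. Thus the orphan ends with $\kappa\ge0$, and with $\kappa\ge1$ unless it is single.

*Helpers.* By Lemma 12, a helper state determines the atom $l$, and hence $R$. Its coordinates on $I_l$ are $-y_l$ at $x$ and $y_{l'}-y_l$ at $l'\in L-l$. So $x$ is determined as the index of the smallest one, and this determines $C$. There are at most $s$ choices for $y$, each of which determines the orphan. Hence a helper pays at most $1/2$ in total.

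A single row with $\eta=2$ is never a helper. Indeed, by Lemma 12, $R$ would be the relation of its parent. Then $C$ would be the pair relation, contradicting $|J|\ge2$.

*Atoms.* Fix an atom state $(F_o,o)$ with $|I_o|=r\ge3$. Each atom $x$ at this facet accounts for at most $s\le|L|$ orphans. The sets $L=I_x$ are disjoint and lie among the at most $r$ positive indices of $o$. So this state pays at most $r/2$.

### 6.3. Antipodal rows

An antipodal row is free and has height one or two. By (7) it pays nothing under Rule 1.

**Rule 2.** An antipodal orphan $e$ receives $1$ from the height-one state of $e$ obtained by pivoting at $-e$. An atom with relation $e+(-e)=0$ takes back $1$ of the $2$ units it gave to a pentagon (Lemma 9(e)).

A height-one antipodal state with $|I_e|=r$ pays at most $r$, one unit for each index in $I_{-e}$. It retains at least $r-3$. Only $r=2$ leaves a deficit.

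**Rule 3.** Suppose that $\pm e$ have height one at $F$ and $|I_e|=2$. Call each of $I_e,I_{-e}$ *clean* if it contains no antipodal vertex. The states $(F,\pm e)$ each receive $1$. The cost is shared equally among the atom states $(F-a+e',a)$, where $e'=\pm e$, $I_{e'}$ is clean, and $a\in I_{e'}$.

By Lemma 9(d) there is a clean set. A paying state owns exactly one antipodal vertex, so it pays for only one $F$. It pays at most $1$, and only $1/2$ if both sets are clean. Its relation lifts, so it is not a blocker.

All antipodal states now have nonnegative charge.

### 6.4. Paying the polygons

**Rule 4.** Each blocker and each late blocker gives $1$ to its pentagon. Each free row $x$ gives $c_j(x)$ to $S_j$ for $j\in\mathcal A$. Each root gives $2$ to every hexagon hidden under it.

Antipodal rows pay nothing under this rule, by Lemmas 8, 9(a) and 11(b) and inequality (6). By Section 5.3, each pentagon now has at least $1$ at each facet.

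Fix a hexagon $S_j$ and a facet $F$. Let $T$ be the set of rows with $\lambda_j\ne0$. It is nonempty because $P$ is irreducible.

If $T$ has no free row, choose a member in $T$ whose parent is not in $T$. Its partner lies in $T$, and $S_j$ is hidden under their root. So $S_j$ receives at least $1+1+2$.

Suppose that $T$ contains a free row $z$ and that $S_j$ receives less than $4$. Then $\lambda_j(z)\in S_j$. Moreover, either $T=\{z\}$, or $T=\{z,x\}$ with $x$ a member. In the second case $z$ is the parent of $x$, and $\lambda_j(x)=\lambda_j(z)$. Let $W$ be spanned by $F$ and the other planes. We obtain (R2) or (R3), a contradiction.

So each hexagon has at least $4$ at each facet.

### 6.5. Rows other than roots

Consider a non-antipodal state, and put $r=|I_x|$. After Rules 1–3 and the payments by ordinary blockers, we have the following bounds.

| State | Lower bound for $\kappa$ |
|---|---|
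| atom, $r=1$ (necessarily single) | $-1$ |
| atom, $r\ge2$ | $r/2-1$ |
| atom, $r\ge2$, not a blocker and not paying under Rule 3 | $r/2$ |
| orphan | $1$, or $0$ if single |
| $\eta\ge2$, $r\ge1$ | $2r+2\eta-11/2$ |
| $\eta\ge3$, $r=0$ | $2\eta-5$ |

A free row with $c=c(x)\ge1$ has $2\eta-5\ge4c-3\ge c$, by (6). If it is a late blocker, it must pay $c+1$. This is covered when $c\ge2$. When $c=1$, Lemma 10 gives $r\ge1$, which also suffices. So all free rows other than roots end with nonnegative charge.

For members we subtract $\sigma$ and any late-blocker payment. Using Lemma 10, we obtain:

- A single row ends with at least $\max(0,\eta-3)$. If $\eta=2$ and $r\ge1$, it ends with at least $1$, since it is not a helper. We call this its *spare unit*.
- A split row with $\eta=1,2,3$ ends with at least $0,\ -1/2,\ -1$, respectively.
- A split row with $\eta\ge4$ ends with at least $0$. It ends with at least $\eta-4$ unless it is a late blocker.

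It remains to balance the trees. For a root $u$ and a facet $F$, put
$$D=\tfrac12\,\#\{\text{split rows of the tree with }\eta=2\}+\#\{\text{split rows of the tree with }\eta=3\}.$$
The total deficit of the members is at most $D$, and $D\le2\nu$. If $u\in F$, then $D=0$. So assume that $u\notin F$, and put $k=\eta_u$. For $k\ge2$, Lemma 11(b),(c) gives
$$D\le2k-3.\tag{8}$$

### 6.6. Trees with a non-antipodal root

**Rule 5.** Add $(h_u-1-|I_u|)/2$ to every state of a non-antipodal root $u$.

By Lemma 3 this does not change the total.

**The case $k=1$.** Here $\nu=m_u=0$ and $r=|I_u|\ge2$. The root must pay at most $r/2$. Choose a pair $\{x,x'\}$ with parent $u$, labelled so that $x'\in F$. Then $\eta_x=2$.

If $I_x\ne\emptyset$, the spare unit of $x$ and the bound $r/2-1$ suffice.

Otherwise $x=u-x'$ is an orphan. Its negative coordinates equal $-1$ and lie in $I_u$, so $u_{x'}>0$. Pivot at any $i\in I_u$. The row $i$ has relation $[u]$ and is positive at $x'$, while $x$ has height one and is negative there. By Lemma 8, $u$ is not a blocker. If $h_u=1$, then $i$ is not antipodal, since otherwise $-i$ and $x$ would both own $x'$. So $u$ pays nothing under Rule 3, and the bound $r/2$ applies.

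**The case $k=2$.** Here $m_u=0$. If $I_u\ne\emptyset$, then $D=0$ and the root ends with at least $1/2$. Otherwise it is an orphan and ends with at least $3/2$, while $D\le1$.

**The case $k\ge3$.** Before its payments under Rule 4, the root has at least $(5k-11)/2$. Those payments total at most $2m_u$, since a late blocker has $c(u)\ge1$.

If $m_u\ge1$, Lemma 11(b) gives
$$\frac{5k-11}{2}\ge\frac52\nu+5m_u-3\ge D+2m_u.$$

Now let $m_u=0$. The tree then contains no late blocker. For $k\ge5$, inequality (8) suffices.

For $k=4$, the root has at least $9/2$, and $D\le5$. If $D>9/2$, some split pair has $\eta$-values $(3,3)$. By (5) its parent has $\eta\ge5$. That parent is a member with final charge at least $1$, which covers the difference.

For $k=3$, the root has at least $2$, and $D\le3$. Suppose that $D>2$. Then $\nu=2$, and by Lemma 11(c) one split pair has $\eta$-values $(1,2)$ or $(1,3)$. The other has values $(2,3)$ or $(3,3)$, so its parent has $\eta\ge4$. That parent is neither the root nor split. It is therefore single with final charge at least $1$, which again covers the difference.

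### 6.7. Trees with an antipodal root

We may assume that $\nu\ge1$. Then $h_u=k=2$, $\nu=1$ and $-u\in F$. By Lemma 11(c), the index $-u$ is owned by an atom $x$ of the split pair $\{x,x'\}$. At $F'=F-(-u)+x$, both $\pm u$ have height one.

By Lemma 9(a), the relations $[u]$ and $[x]$ at $F$ lift. Let $z$ be the parent of the split pair. All its ancestors below $u$, and $z$ itself if $z\ne u$, are single rows. Therefore
$$\eta_{x'}=h_{x'}=h_z=2+\delta,$$
where $\delta$ is the distance from $z$ to $u$ in the tree. There is no deficit if $\delta\ge2$.

**The case $\delta=0$.** The deficit is at most $1/2$. We show that $(F,x)$ retains at least this much. The table covers $|I_x|\ge3$. If $|I_x|=2$, then at $F'$ we can write
$$u=x+g-a-b,\qquad x'=g-a-b.$$
So $x'$ is an orphan there, and (7) shows that $I_u=\{a,b\}$ is clean. Hence $(F,x)$ pays at most $1/2$ under Rule 3. It is not a blocker, so it retains at least $1/2$.

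**The case $\delta=1$.** The deficit is at most $1$. Write $z+z'=u$. At $F'$ we have $z'\notin I_u$, since the height-two row $z=u-z'$ has no coordinate $-2$. Also $x\notin I_u$, since $u_x=1$. Pivoting at an index in $I_u$ therefore gives a facet $G$ containing $u,z',x$.

At $G$, the row $x'$ is single with $\eta=2$. It owns $x$, since otherwise the pivot at $x$ would contradict Lemma 11(a). Transfer its spare unit to $(F,x')$.

This unit was not used in Section 6.6, because the parent $z$ is not a root. It is used only once here, because $F$ is recovered from $G$ by pivoting at $u$ and then at $x$.

All deficits are now covered. Hence $\Phi(P)\le0$, contradicting $\Phi(P)\ge3$. This proves Theorem 1. ∎

## References

- **[AJP]** B. Assarf, M. Joswig, A. Paffenholz, *Smooth Fano polytopes with many vertices*, Discrete Comput. Geom. 52 (2014), 153–194.
- **[AN]** B. Assarf, B. Nill, *A bound for the splitting of smooth Fano polytopes with many vertices*, J. Algebraic Combin. 43 (2016), 153–172.
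- **[C1]** C. Casagrande, *Toric Fano varieties and birational morphisms*, Int. Math. Res. Not. (2003); arXiv:math/0112007.
- **[C2]** C. Casagrande, *The number of vertices of a Fano polytope*, Ann. Inst. Fourier 56 (2006), 121–130.
- **[GHS]** L. Godinho, F. von Heymann, S. Sabatini, *12, 24 and beyond*, arXiv:1604.00277.
- **[HN]** Z. He, B. Nill, *Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$*, arXiv:2611.21074.
- **[N]** B. Nill, *Gorenstein toric Fano varieties*, Manuscripta Math. 116 (2005), 183–210.
- **[Ø]** M. Øbro, *Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices*, Manuscripta Math. 125 (2008), 69–79.
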